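\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{step}{Step}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
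\numberwithin{equation}{section}

\title[True faces, small tiles, and normal tilings]{Polyhedral normed spaces: true faces, small tiles, and normal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De~Bernardi, del~R\'{\i}o, Russo, and Somaglia proved a structural theorem for polyhedral normed spaces with property ($\Delta$), and characterised the normed spaces that have a locally finite tiling by bounded convex bodies. We strengthen both results. In the structural theorem, `finitely many extreme norming functionals' can be replaced by `fewer than continuum many', and this bound is sharp. If a Banach space of any density has one locally finite tiling by bounded convex bodies, then each of its open covers is refined by a locally finite tiling by polytopes. Every infinite-dimensional separable polyhedral Banach space has a locally finite tiling in which each tile contains a ball of radius $1$ and lies in a ball of radius $K$, where $K$ is an absolute constant. Finally, for separable normed spaces we remove ($\Delta$) from the tiling theorem, and we construct a separable polyhedral normed space with ($\Delta$) that has no such tiling and no (IV)-polyhedral renorming. This answers a question of the same authors.
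\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Following Klee \cite{Klee60}, a normed space is called \emph{polyhedral} when all the finite-dimensional sections of its unit ball are polytopes. The theory of polyhedral Banach spaces rests on Fonf's structural theorem \cite{Fonf81,Fonf00}: each point of the unit sphere lies in a \emph{true face}, a face with non-empty interior in a supporting hyperplane. These spaces also arise in the study of tilings. Corson \cite{Corson} showed that an infinite-dimensional reflexive space has no locally finite cover by bounded convex sets. In contrast, Fonf \cite{Fonf90} showed that a separable Banach space has a locally finite tiling by bounded convex bodies exactly when it is isomorphically polyhedral. From now on, all tiles are bounded convex bodies.

De~Bernardi, del~R\'{\i}o, Russo, and Somaglia \cite{DDRS} recently extended both of Fonf's theorems to normed spaces. Their main assumption is property ($\Delta$): for each unit vector $x$, the set $\D(x)$ of its norming functionals has finitely many extreme points. (The other notions are recalled in Section~\ref{sec: prelim}.) By \cite[Theorem~A]{DDRS}, the sphere of a polyhedral normed space with ($\Delta$) is covered by algebraic true faces, and by true faces when the space is (VI)-polyhedral. By \cite[Theorem~B]{DDRS}, a normed space has a locally finite tiling if and only if it has a (VI)-polyhedral renorming with ($\Delta$).

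Our first result determines how far the finiteness in ($\Delta$) can be relaxed in the former theorem. We write $\mathfrak c$ for the cardinality of the continuum.

\begin{mainth}\label{mth: structure}
Let $X$ be a polyhedral normed space and let $x\in S_X$ satisfy $|\ext \D(x)|<\mathfrak c$. Then $x$ lies in an algebraic true face of $B_X$. If $X$ is \textup{(VI)}-polyhedral, then $x$ lies in a true face. Both assertions fail if one allows $|\ext\D(x)|=\mathfrak c$.
\end{mainth}

Most of the paper concerns the tiling theorem. The tiling in \cite{DDRS} is a version of Fonf's `spiderweb', formed by the unit ball and by slices of the cones over its faces. The diameters of these tiles are unbounded, and the construction gives no lower bound for their inner radii. We first show that the tiles can be made as small as we please.

\begin{mainth}\label{mth: small}
For a Banach space $X$ of arbitrary density, the following are equivalent:
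\begin{enumerate}
\item $X$ has a locally finite tiling;
\item $X$ has an equivalent \textup{(VI)}-polyhedral norm with \textup{($\Delta$)};
\item for every open cover $\mathcal U$ of $X$, there is a locally finite tiling of $X$ by polytopes, each of which is contained in a member of $\mathcal U$.
\end{enumerate}
The same holds if $X$ is any subspace, complete or not, of a normed space with a strong Markushevich basis.
\end{mainth}

The equivalence of (a) and (b) is the theorem of \cite{DDRS}; condition (c) is new. It gives, for each $\e>0$, a locally finite tiling with all diameters at most $\e$. The last clause covers all separable normed spaces and all linear spans of biorthogonal systems, so it also strengthens \cite[Corollary~4.10]{DDRS}. In a separable space one can simply remove small balls centred at a dense sequence, one after the other. In general there is no such sequence. Instead, we choose each centre according to the cones in which a point was found at the earlier steps, and use Ekeland's principle to show that the centres eventually come close to the point.

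We next control the diameters and the inner radii together. A tiling is \emph{$K$-normal} if there is $r>0$ such that each tile $T$ satisfies $B(x_T,r)\subseteq T\subseteq B(x_T,Kr)$ for some $x_T$. It is \emph{normal} if this holds for some $K$. Fonf, Pezzotta, and Zanco \cite{FPZ} tiled every normed space with inner radii bounded below, and Preiss \cite{Preiss} found a normal tiling of $\ell_2$. Normal tilings by starlike sets were obtained in \cite{DG} for spaces with a Schauder basis and in \cite{DJ} for separable Banach spaces. These constructions do not provide local finiteness. In the separable case, we show that normality can be added whenever local finiteness is possible at all.

\begin{mainth}\label{mth: normal}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $K$ such that every infinite-dimensional, separable, isomorphically polyhedral Banach space has a locally finite $K$-normal tiling by polytopes.
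\item Let $X$ be a Banach space with an equivalent \textup{(IV)}-polyhedral norm. If $X$ contains a complemented copy of $c_0(\dens X)$, then it has a locally finite normal tiling by polytopes.
\end{enumerate}
\end{mainth}

Finally, we identify the polyhedrality that is needed to tile a separable normed space. Part (b) below gives a negative answer to the question, raised before \cite[Corollary~3.6]{DDRS}, whether all separable polyhedral normed spaces have (IV)-polyhedral renormings.

\begin{mainth}\label{mth: separable}
\leavevmode
\begin{enumerate}
\item A separable normed space has a locally finite tiling if and only if it has an equivalent \textup{(VI)}-polyhedral norm.
\item There is a separable polyhedral normed space with \textup{($\Delta$)} that has no locally finite tiling. No equivalent norm on it is \textup{(VI)}-polyhedral, and none has its sphere covered by true faces.
\end{enumerate}
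\end{mainth}

Two natural extensions are not settled here. We do not know whether Theorem~\ref{mth: small} holds for every incomplete normed space, or whether every non-separable Banach space with a locally finite tiling has one that is also normal.

Section~\ref{sec: prelim} collects the results that we quote. Theorem~\ref{mth: structure} is proved in Section~\ref{sec: structure}, Theorems~\ref{mth: small} and~\ref{mth: normal} in Section~\ref{sec: tilings}, and Theorem~\ref{mth: separable} in Section~\ref{sec: separable}.

\section{Preliminaries and notation}\label{sec: prelim}
All spaces are real and non-zero. We denote by $B_X$ and $S_X$ the closed unit ball and the unit sphere of $X$, and by $B(x,r)$ the closed ball with centre $x$ and radius $r$. For $x\in S_X$, put $\D(x)=\{f\in B_{X^*}\colon f(x)=1\}$. A \emph{boundary} is a subset of $B_{X^*}$ that meets every $\D(x)$. The face $B_X\cap f^{-1}(1)$ induced by $f\in S_{X^*}$ is a \emph{true face} if it has an interior point relative to $f^{-1}(1)$. It is an \emph{algebraic true face} if it has an algebraic interior point there.

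Besides polyhedrality, called (K)-polyhedrality in \cite{DDRS}, we use two stronger notions. The space $X$ is
\begin{itemize}
\item \emph{\textup{(IV)}-polyhedral} if no $w^*$-cluster point of $\ext B_{X^*}$ belongs to any $\D(x)$;
\item \emph{\textup{(VI)}-polyhedral} if, for each $x\in S_X$, we have $\D(y)\subseteq\D(x)$ for all $y\in S_X$ close enough to $x$.
\end{itemize}
See \cite[Lemma~A.4]{DDRS} for this form of (VI). Property (IV) implies both (VI) and ($\Delta$), and (VI) implies polyhedrality \cite[Section~2]{DDRS}.

\begin{fact}[{\cite[Proposition~3.1, Facts~A.2 and~A.7]{DDRS}}]\label{fact: basic}
Let $X$ be a normed space.
\begin{enumerate}
\item If $X$ is polyhedral and $\D(y)=\{f\}$ for some $y\in S_X$, then $f$ induces an algebraic true face. This is a true face if $X$ is \textup{(VI)}-polyhedral.
\item If $X$ is polyhedral and some boundary meets every $\D(x)$ in a finite set, then $X$ has \textup{($\Delta$)}.
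\item A norm with a countable boundary can be approximated by equivalent \textup{(IV)}-polyhedral norms.
\end{enumerate}
\end{fact}

A \emph{tiling} is a cover by bounded closed convex sets whose interiors are non-empty and pairwise disjoint. An indexed family is \emph{locally finite} if each point has a neighbourhood that meets its members for only finitely many indices. A \emph{polytope} is a bounded closed convex set whose finite-dimensional sections are polytopes in the usual sense.

Let $\B_0$ be the set of functionals that induce true faces, and put
\[ N(x)=\{f\in\B_0\colon f(x)=\|x\|\}\qquad (x\in X). \]

\begin{theorem}[{\cite[Corollary~4.4, Lemma~4.5, Theorem~4.6]{DDRS}}]\label{thm: DDRS}
A normed space has a locally finite tiling if and only if it has an equivalent \textup{(VI)}-polyhedral norm with \textup{($\Delta$)}. All members of a locally finite tiling are polytopes. For a \textup{(VI)}-polyhedral norm with \textup{($\Delta$)} and $x\neq0$,
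\begin{equation}\label{eq: local}
0<|N(x)|<\infty,\quad\text{and}\quad N(x')\subseteq N(x)\ \text{ for all $x'$ near $x$}.
\end{equation}
\end{theorem}

If the norm is (IV)-polyhedral, then in addition each $x\neq0$ admits $\delta>0$ such that
\begin{equation}\label{eq: gap}
\{f\in\B_0\colon f(x)>\|x\|-\delta\}\quad\text{is finite}.
\end{equation}
Otherwise there would be distinct $f_n\in\B_0\subseteq\ext B_{X^*}$ with $f_n(x)\to\|x\|$, and a $w^*$-cluster point of them would violate (IV).

\begin{fact}\label{fact: Banach}
Let $X$ be an infinite-dimensional polyhedral Banach space.
\begin{enumerate}
\item $\B_0$ is a boundary of cardinality $\dens X$, and $X$ contains an isomorphic copy of $c_0$ \textup{\cite{Fonf81,Fonf00}}.
\item If $X$ is separable, each equivalent norm can be approximated by polyhedral norms \textup{\cite[Theorem~1.1]{DFH}}.
\end{enumerate}
\end{fact}

We write $\Lambda^{<\omega}$ for the set of finite sequences in a set $\Lambda$, including the empty one. The length of $\sigma$ is $|\sigma|$, its first $k$ terms form $\sigma|k$, and $\sigma\cat\lambda$ is its extension by $\lambda$.

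\section{The structural theorem}\label{sec: structure}
The proof of \cite[Theorem~3.2]{DDRS} lowers $|\ext\D(x)|$ by moving along an edge of a two-dimensional section. We move in both directions, which splits $\D(x)$, and replace the finite induction by a Cantor scheme.

\begin{lemma}\label{lem: split}
Let $X$ be polyhedral and $x\in S_X$. If $\D(x)$ is not a singleton, there are $x_0,x_1\in S_X$ such that $\D(x_0)$ and $\D(x_1)$ are disjoint subsets of $\D(x)$.
\end{lemma}

\begin{proof}
Choose $h\in X$ such that $f\mapsto f(h)$ is not constant on $\D(x)$. By polyhedrality, there are $m\in\R$ and $\tau>0$ with $\|x+th\|=1+mt>0$ for $0\leq t\leq2\tau$. In particular, $f(h)\leq m$ for all $f\in\D(x)$. Let $x_0=(x+\tau h)/\|x+\tau h\|$ and take $f\in\D(x_0)$. The affine function $t\mapsto f(x+th)$ is at most $1+mt$ on $[0,2\tau]$, with equality at $\tau$. Hence $f(x)=1$ and $f(h)=m$. So $\D(x_0)$ lies in the subset of $\D(x)$ where $f(h)$ is maximal. Using $-h$ instead, we obtain $x_1$ such that $\D(x_1)$ lies in the subset where $f(h)$ is minimal. These two subsets are disjoint.
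\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: structure}]
By Fact~\ref{fact: basic}(a), it suffices to find $y\in S_X$ such that $\D(y)$ is a singleton contained in $\D(x)$. Suppose there is none. Starting from $x_\emptyset=x$, Lemma~\ref{lem: split} gives points $x_\sigma\in S_X$, $\sigma\in\{0,1\}^{<\omega}$, such that $\D(x_{\sigma\cat0})$ and $\D(x_{\sigma\cat1})$ are disjoint subsets of $\D(x_\sigma)$. The sets
\[ \bigcap_{n}\D(x_{\beta|n}),\qquad \beta\in\{0,1\}^\N, \]
are pairwise disjoint, non-empty, $w^*$-compact faces of $\D(x)$. By the Krein--Milman theorem, each contains an extreme point of $\D(x)$. Thus $|\ext\D(x)|\geq\mathfrak c$, a contradiction.

For the last assertion, the space $(c_{00},\|\cdot\|_1)$ is (VI)-polyhedral and has no algebraic true face \cite[Example~5.1]{DDRS}. In this space $\ext\D(x)$ consists of the sign sequences that agree with the signs of $x$ on its finite support, so it has cardinality $\mathfrak c$.
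\end{proof}

For instance, the theorem applies to the eventually constant sequences with the supremum norm. This space fails ($\Delta$) and its completion is not polyhedral, so neither \cite[Theorem~A]{DDRS} nor Fonf's theorem covers it.

\section{Locally finite tilings}\label{sec: tilings}
Both of our tilings are obtained by repeated cutting. We first isolate the part of the argument that they share.

\subsection{Trees of decompositions}
A \emph{decomposition} of a normed space $X$ is a locally finite indexed cover by closed convex sets, any two of which intersect in a set with empty interior. Its members may be unbounded or empty. The members with non-empty interior still cover $X$. Indeed, their union is closed, and the remaining members form a locally finite family of nowhere dense sets, whose union is nowhere dense. Hence a decomposition into bounded sets contains a locally finite tiling.

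\begin{lemma}\label{lem: tree}
Suppose that, for each $\sigma\in\Lambda^{<\omega}$, the sets $Q_\sigma$ and $P_{\sigma,\lambda}$ \textup{($\lambda\in\Lambda$)} together form a decomposition of $X$. Define
\[ C_\emptyset=X,\qquad C_{\sigma\cat\lambda}=C_\sigma\cap P_{\sigma,\lambda},\qquad T_\sigma=C_\sigma\cap Q_\sigma. \]
If $\bigcap_n C_{\beta|n}=\emptyset$ for every $\beta\in\Lambda^\N$, then $(T_\sigma)_{\sigma\in\Lambda^{<\omega}}$ is a decomposition of $X$.
\end{lemma}

\begin{proof}
If $\sigma\neq\tau$, then $T_\sigma$ and $T_\tau$ lie in different members of the decomposition attached to the longest common initial segment of $\sigma$ and $\tau$. So $T_\sigma\cap T_\tau$ has empty interior.

Fix $x\in X$. The tree $\Sigma=\{\sigma\colon x\in C_\sigma\}$ is finitely branching and has no infinite branch. By K\"onig's lemma it is finite. If $\sigma$ is maximal in $\Sigma$, then $x$ lies in no $P_{\sigma,\lambda}$, whence $x\in T_\sigma$. Thus the family is a cover.

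For each $\sigma\in\Sigma$, some neighbourhood of $x$ misses every $P_{\sigma,\lambda}$ that does not contain $x$. Let $V$ be the intersection of these finitely many neighbourhoods. Any $\tau\notin\Sigma$ has an initial segment $\sigma\cat\lambda\notin\Sigma$ with $\sigma\in\Sigma$. Then $T_\tau\subseteq P_{\sigma,\lambda}$ misses $V$, which proves local finiteness.
\end{proof}

The decomposition at $\sigma$ will be centred at a point $z_\sigma$, chosen by the following bookkeeping.

\begin{lemma}\label{lem: centres}
Let $E(\sigma)\subseteq X$, $\sigma\in\Lambda^{<\omega}$, be non-empty countable sets. For $\beta\in\Lambda^\N$ put $E(\beta)=\bigcup_k E(\beta|k)$. There are points $z_\sigma\in X$ such that, for every $\beta$, each $z\in E(\beta)$ equals $z_{\beta|n}$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Write $E(\sigma)=\{e(\sigma,j)\colon j\in\N\}$. Choose a sequence $(k_n,j_n)_{n\geq0}$ with $k_n\leq n$ in which every pair $(k,j)$ with $k\geq0$ and $j\in\N$ occurs infinitely often. For $|\sigma|=n$, set $z_\sigma=e(\sigma|k_n,j_n)$.
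\end{proof}

We now describe the sets $E(\sigma)$ that we use in a Banach space. For each finite non-empty $G\subseteq\B_0$, fix $y_G\in S_X$ with $f(y_G)=1$ for all $f\in G$ if such a vector exists, and put $y_G=0$ otherwise. For $F\subseteq\B_0$, let
\[ E[F]=\spann_\Q\{y_G\colon G\subseteq F\text{ finite and non-empty}\}. \]
The next lemma says that a point can be located from the functionals that norm its translates. It is in the spirit of Godefroy's work on boundaries \cite{Godefroy} and of the variational argument of Fabian and Zizler \cite{FZ}.

\begin{lemma}\label{lem: locate}
Let $X$ be a \textup{(VI)}-polyhedral Banach space with \textup{($\Delta$)}, let $F\subseteq\B_0$, and let $x\in X$. If $F\cap N(x-z)\neq\emptyset$ for every $z\in E[F]$, then $x\in\overline{E[F]}$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not in the closed subspace $Z=\overline{E[F]}$. Define $\varphi(z)=\|x-z\|$ for $z\in Z$. Since $Z$ is complete, Ekeland's variational principle \cite{Ekeland} gives $z_0\in Z$ with
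\begin{equation}\label{eq: Ekeland}
\varphi(z)\geq\varphi(z_0)-\tfrac12\|z-z_0\|\qquad(z\in Z).
\end{equation}
Consider the finite set $G=F\cap N(x-z_0)$. If $z\in E[F]$ is close to $z_0$, then $F\cap N(x-z)$ is a non-empty subset of $G$, by \eqref{eq: local}. Hence $G\neq\emptyset$ and
\[ \varphi(z)=\max_{f\in G}f(x-z). \]
By continuity, this formula holds on a neighbourhood of $z_0$ in $Z$. All elements of $G$ norm $x-z_0$, so $y_G$ is a unit vector of $Z$ on which they all equal $1$. For small $t>0$ we get $\varphi(z_0+ty_G)=\varphi(z_0)-t$, contrary to \eqref{eq: Ekeland}.
\end{proof}

\subsection{Tilings that refine an open cover}

\begin{proof}[Proof of Theorem~\ref{mth: small}]\setcounter{step}{0}
By Theorem~\ref{thm: DDRS}, only (b)$\implies$(c) requires proof. Equip $X$ with a (VI)-polyhedral norm with ($\Delta$), let $\mathcal U$ be an open cover, and define
\[ \rho(z)=\tfrac12\sup\{r\in(0,1]\colon B(z,r)\subseteq U\text{ for some }U\in\mathcal U\}>0. \]
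Each ball $B(z,\rho(z))$ lies in a member of $\mathcal U$. Moreover, for every $x\in X$,
\begin{equation}\label{eq: catch}
\|x-z\|<\rho(z)\quad\text{for all $z$ close enough to $x$}.
\end{equation}
Indeed, if $B(x,2r)$ lies in a member of $\mathcal U$ and $r\leq1$, then $\rho(z)\geq r/2$ whenever $\|x-z\|<r/2$.

For $z\in X$ and $f\in\B_0$, consider the closed convex set
\[ C(z,f)=\big\{x\in X\colon f(x-z)\geq\max\{\|x-z\|,\rho(z)\}\big\}. \]
These truncated cones are the ones from the spiderweb of \cite{Fonf90,DDRS}. For fixed $z$, they form a decomposition of $X$ together with $B(z,\rho(z))$. In fact, the family is a locally finite cover by \eqref{eq: local}, and any two members intersect within a hyperplane.

We shall apply Lemma~\ref{lem: tree} with $Q_\sigma=B(z_\sigma,\rho(z_\sigma))$. Then each $T_\sigma$ is bounded and lies in a member of $\mathcal U$. The sets $T_\sigma$ with non-empty interior form the required tiling, and they are polytopes by Theorem~\ref{thm: DDRS}. It remains to choose $z_\sigma$ and $P_{\sigma,\lambda}$ so that $\bigcap_nC_{\beta|n}=\emptyset$ for all $\beta$.

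\begin{step}The case where $X$ is complete.\end{step}
Let $\Lambda=\B_0$ and $E(f_1,\dots,f_n)=E[\{f_1,\dots,f_n\}]$. Take the points $z_\sigma$ from Lemma~\ref{lem: centres}, and put $P_{\sigma,f}=C(z_\sigma,f)$. Suppose that $x\in\bigcap_nC_{\beta|n}$, where $\beta=(f_n)_{n=1}^\infty$, and set $F=\{f_n\colon n\in\N\}$. Every $z\in E(\beta)=E[F]$ equals $z_{\beta|n}$ for some $n$, so that
\[ f_{n+1}(x-z)=\|x-z\|\geq\rho(z). \]
The equality and Lemma~\ref{lem: locate} give $x\in\overline{E[F]}$. The inequality then contradicts \eqref{eq: catch}.

\begin{step}The case of a subspace of a space with a strong Markushevich basis.\end{step}
Here $X\subseteq W$, and $W$ has a biorthogonal system $\{e_\alpha;e^*_\alpha\}_{\alpha\in A}$ such that
\begin{equation}\label{eq: strong}
w\in\overline{\spann}\{e_\alpha\colon e^*_\alpha(w)\neq0\}\qquad(w\in W).
\end{equation}
We may assume $\|e^*_\alpha\|=1$. Then $w\mapsto(e^*_\alpha(w))_\alpha$ is a bounded operator into $c_0(A)$. Let $\mathcal S$ be the set of finitely supported maps $s\colon A\to\{-1,0,1\}$. For $n\in\N$ and $s\in\mathcal S$, let $R_{n,s}$ consist of those $x\in X$ such that
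\[ s(\alpha)e^*_\alpha(x)\geq\tfrac1n\ \text{ if }s(\alpha)\neq0,\qquad |e^*_\alpha(x)|\leq\tfrac1n\ \text{ if }s(\alpha)=0. \]
Each point has a neighbourhood on which $|e^*_\alpha|<1/n$ for all but finitely many $\alpha$. It follows that $(R_{n,s})_{s\in\mathcal S}$ is a decomposition of $X$.

Let $\Lambda=\B_0\times\mathcal S$. For $\sigma=((f_k,s_k))_{k\leq n}$, let $W_\sigma$ be the span of those $e_\alpha$ for which some $s_k(\alpha)$ is non-zero. As $W_\sigma$ is separable, there is a non-empty countable set $E(\sigma)\subseteq X$ such that, in the norm of $W$,
\[ \dist(w,E(\sigma))=\dist(w,X)\qquad(w\in W_\sigma). \]
Take $z_\sigma$ from Lemma~\ref{lem: centres}, and put $P_{\sigma,(f,s)}=C(z_\sigma,f)\cap R_{|\sigma|+1,s}$.

Suppose that $x\in\bigcap_nC_{\beta|n}$. Every $e_\alpha$ with $e^*_\alpha(x)\neq0$ belongs to $W_{\beta|n}$ for large $n$. Hence \eqref{eq: strong} gives
\[ \dist(x,E(\beta|n))\leq2\dist(x,W_{\beta|n})\to0, \]
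so $x\in\overline{E(\beta)}$. As before, $\|x-z\|\geq\rho(z)$ for all $z\in E(\beta)$, contrary to \eqref{eq: catch}.
\end{proof}

\subsection{Normal tilings}
The tiles above may be very thin, because they are intersections of many cones. To thicken them, we tilt each cutting functional by its own coordinate in an auxiliary space $c_0(\Gamma)$. A bounded displacement in $c_0(\Gamma)$ then moves a point away from the cuts of all the steps at once.

\begin{theorem}\label{thm: eleven}
Let $Y$ be an infinite-dimensional \textup{(IV)}-polyhedral Banach space and let $|\Gamma|=\dens Y$. Then $Y\oplus_\infty c_0(\Gamma)$ has a locally finite $11$-normal tiling.
\end{theorem}

\begin{proof}\setcounter{step}{0}
The notation $\B_0$, $N(\cdot)$, and $E[\cdot]$ refers to $Y$. By Fact~\ref{fact: Banach}(a), we may take $\Gamma=\N\times\B_0$. Let $\Lambda=\B_0\times\{-1,1\}$. For $\sigma=((f_k,\e_k))_{k\leq n}$ put $E(\sigma)=E[\{f_1,\dots,f_n\}]$, and take $z_\sigma\in Y$ from Lemma~\ref{lem: centres}. For $\lambda=(f,\e)\in\Lambda$, define on $Y\oplus_\infty c_0(\Gamma)$ the $2$-Lipschitz functions
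\[ a_{\sigma,\lambda}(y,u)=f(y-z_\sigma)+\e\,u(|\sigma|+1,f),\qquad \Phi_\sigma=\sup_{\lambda\in\Lambda}a_{\sigma,\lambda}. \]
Observe that $\Phi_\sigma(y,u)\geq\|y-z_\sigma\|$. Consider the closed convex sets
\[ Q_\sigma=\{\Phi_\sigma\leq2\},\qquad P_{\sigma,\lambda}=\big\{a_{\sigma,\lambda}\geq\max\{\Phi_\sigma,2\}\big\}. \]

\begin{step}Lemma~\ref{lem: tree} applies to these sets.\end{step}
Fix $\sigma$ and $p=(y,u)$. If $\Phi_\sigma(p)<2$, then a neighbourhood of $p$ lies in $Q_\sigma$ and meets no $P_{\sigma,\lambda}$. Suppose that $\Phi_\sigma(p)\geq2$. We claim that, for some $\delta>0$, all but finitely many $\lambda$ satisfy
\[ a_{\sigma,\lambda}(p)\leq\Phi_\sigma(p)-\delta. \]
If $y=z_\sigma$, this holds because $u\in c_0(\Gamma)$. If $y\neq z_\sigma$, it follows from $u\in c_0(\Gamma)$ and \eqref{eq: gap}, applied to $y-z_\sigma$. Consequently, the supremum defining $\Phi_\sigma(p)$ is attained, and $B(p,\delta/5)$ meets only finitely many $P_{\sigma,\lambda}$. Any two of our sets intersect within a hyperplane, so they form a decomposition.

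Now suppose that $(y,u)\in\bigcap_nC_{\beta|n}$, where $\beta=((f_n,\e_n))_{n=1}^\infty$. Put $F=\{f_n\colon n\in\N\}$ and fix $z\in E[F]$. For the infinitely many $n$ with $z_{\beta|(n-1)}=z$, we have
\[ f_n(y-z)\geq\max\{\|y-z\|,2\}-|u(n,f_n)|. \]
Since $u(n,f_n)\to0$, we obtain $\|y-z\|\geq2$, and $f_n(y-z)\to\|y-z\|$ along these $n$. By \eqref{eq: gap}, some $f_n$ belongs to $N(y-z)$. Lemma~\ref{lem: locate} now gives $y\in\overline{E[F]}$, although $\dist(y,E[F])\geq2$. This contradiction shows that the sets $T_\sigma$ of Lemma~\ref{lem: tree} form a decomposition.

\begin{step}Cutting $T_\sigma$ in the directions of $c_0(\Gamma)$.\end{step}
Fix $\sigma=((f_k,\e_k))_{k\leq m}$. Write $z=z_\sigma$ and $z_k=z_{\sigma|(k-1)}$. For $1\leq k\leq m$ and $g\in\B_0$, put
\[ b_k(y)=\max\{2,\|y-z_k\|\}-f_k(y-z_k),\qquad c_{k,g}(y)=(g-f_k)(y-z_k). \]
These functions are $2$-Lipschitz, and $b_k\geq\max\{0,c_{k,g}\}$. With the abbreviation $t_k=\e_ku(k,f_k)$, a point $(y,u)$ belongs to $T_\sigma$ if and only if
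\begin{align}
t_k&\geq b_k(y) &&(k\leq m),\label{eq: T1}\\
|u(k,g)|&\leq t_k-c_{k,g}(y) &&(k\leq m,\ g\neq f_k),\label{eq: T2}\\
|u(m+1,g)|&\leq2-g(y-z) &&(g\in\B_0).\label{eq: T3}
\end{align}

Call a finitely supported $v\in c_0(\Gamma)$ \emph{admissible} if $v(\gamma)\in A_\gamma$ for every $\gamma\in\Gamma$. Here, writing $s_k=\e_kv(k,f_k)$, we set
\begin{align*}
A_{(k,f_k)}&=\{\e_k(b_k(z)+4+2j)\colon j=0,1,2,\dots\} &&(k\leq m),\\
A_{(k,g)}&=\{j\in2\Z\colon|j|\leq s_k-c_{k,g}(z)-4\} &&(k\leq m,\ g\neq f_k),\\
A_{(m+1,g)}&=\{0\},\\
A_{(k,g)}&=2\Z &&(k>m+1).
\end{align*}
The sets in the second line depend on $v$ only through $s_k$. They contain $0$, because $s_k\geq b_k(z)+4\geq c_{k,g}(z)+4$. For admissible $v$, let
\[ R_v=\{u\in c_0(\Gamma)\colon|u(\gamma)-v(\gamma)|=\dist(u(\gamma),A_\gamma)\text{ for all }\gamma\}. \]
This set is defined by one closed interval in each coordinate.

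The sets $R_v$ form a decomposition of $c_0(\Gamma)$. To cover a point $u$, first round the $m$ coordinates $u(k,f_k)$ to nearest points of $A_{(k,f_k)}$. This fixes all the other sets $A_\gamma$, and we then round the remaining coordinates. Throughout $B(u,1/2)$, all but finitely many coordinates have modulus less than $1$ and must be rounded to $0$. Each of the others has finitely many possible roundings there. So the family is a locally finite cover. Finally, distinct admissible vectors differ either in some $s_k$, or in a coordinate for which they have the same set $A_\gamma$. In both cases the corresponding sets intersect within a hyperplane.

Letting $\sigma$ vary, we conclude that the sets $T_{\sigma,v}=T_\sigma\cap(Y\times R_v)$ form a decomposition of $Y\oplus_\infty c_0(\Gamma)$.

\begin{step}We have $B((z,v),1)\subseteq T_{\sigma,v}\subseteq B((z,v),11)$.\end{step}
Let $\|y-z\|\leq1$ and $\|u-v\|_\infty\leq1$. Distinct points of $A_\gamma$ are at least $2$ apart, so $u\in R_v$. Condition \eqref{eq: T3} holds because $v(m+1,g)=0$. Moreover,
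\begin{gather*}
t_k\geq s_k-1\geq b_k(z)+3\geq b_k(y),\\
|u(k,g)|\leq s_k-c_{k,g}(z)-3\leq t_k-c_{k,g}(z)-2\leq t_k-c_{k,g}(y).
\end{gather*}
These are \eqref{eq: T1} and \eqref{eq: T2}, so the first inclusion holds.

Conversely, let $(y,u)\in T_{\sigma,v}$. By \eqref{eq: T3}, $\|y-z\|\leq2$ and $|u(m+1,g)|\leq4$. For $k>m+1$ we have $|u(k,g)-v(k,g)|\leq1$. Let $k\leq m$. By \eqref{eq: T1}, $t_k\geq b_k(z)-4$. As $s_k$ is a nearest point to $t_k$ in $\{b_k(z)+4,b_k(z)+6,\dots\}$, this gives
\[ s_k-8\leq t_k\leq s_k+1. \]
For $g\neq f_k$, put $J=\max A_{(k,g)}$, so that $J>s_k-c_{k,g}(z)-6$. Then \eqref{eq: T2} yields
\[ |u(k,g)|\leq s_k+1-c_{k,g}(z)+4<J+11. \]
Since $A_{(k,g)}=2\Z\cap[-J,J]$, we get $|u(k,g)-v(k,g)|\leq11$. This proves the second inclusion, and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: normal}]
An isomorphism $L$ carries a locally finite $11$-normal tiling to a locally finite $(11\|L\|\|L^{-1}\|)$-normal tiling. The tiles are polytopes by Theorem~\ref{thm: DDRS}.

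For (b), write $X\cong W\oplus c_0(\Gamma)$ with $|\Gamma|=\dens X$. Then
\begin{equation}\label{eq: absorb}
X\cong W\oplus_\infty c_0(\Gamma)\oplus_\infty c_0(\Gamma)\cong X\oplus_\infty c_0(\Gamma).
\end{equation}
Apply Theorem~\ref{thm: eleven} to a (IV)-polyhedral renorming $Y$ of $X$.

For (a), Fact~\ref{fact: Banach} and Fact~\ref{fact: basic}(c) show that $X$ is $2$-isomorphic to a (IV)-polyhedral space $Y$ and contains $c_0$. By James' distortion theorem, $X$ has a subspace $2$-isomorphic to $c_0$. By Sobczyk's theorem, this subspace is the range of a projection of norm at most $4$ (see \cite{LT} for both theorems). Thus \eqref{eq: absorb} holds with $\Gamma=\N$ and with an absolute bound on the distortion. The same is then true of $X\cong Y\oplus_\infty c_0$, and Theorem~\ref{thm: eleven} applies.
\end{proof}

\section{Separable normed spaces and a counterexample}\label{sec: separable}
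We first prove Theorem~\ref{mth: separable}(a), in a longer form that is also needed for (b). The implication to be added to those in \cite{DDRS} is (b)$\implies$(c).

\begin{proposition}\label{prop: separable}
For a separable normed space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a locally finite tiling;
\item $X$ has an equivalent \textup{(VI)}-polyhedral norm;
\item $X$ has an equivalent norm with a countable boundary;
\item $X$ has an equivalent \textup{(IV)}-polyhedral norm;
\item $X$ has an equivalent norm whose sphere is covered by true faces.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm: DDRS} gives (d)$\implies$(a)$\implies$(b) and (d)$\implies$(e), while (c)$\implies$(d) is Fact~\ref{fact: basic}(c). Distinct true faces have disjoint non-empty interiors in the sphere, so separability gives (e)$\implies$(c).

Assume that the norm is (VI)-polyhedral. Take a dense sequence $(y_n)$ in $S_X$, and choose $f_n\in\D(y_n)$. For any $x\in S_X$, some $y_n$ is so close to $x$ that $f_n\in\D(y_n)\subseteq\D(x)$. Hence $\{f_n\colon n\in\N\}$ is a boundary.
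\end{proof}

We turn to the example. It must contain enough convergent series to obstruct every locally finite tiling, while its finite-dimensional sections remain polytopes.

Fix a map $w\colon\N\to\{2^{-k}\colon k\in\N\}$ that takes each value infinitely often. Let $\mathbb T=\N^{<\omega}\setminus\{\emptyset\}$. If $t\in\mathbb T$ has last term $j$, put
\[ w_t=w(j),\qquad\theta_t=2^{-|t|}w_t. \]
A \emph{path} is the set of all non-empty finite initial segments of a finite or infinite sequence of natural numbers; the empty path is allowed. Each path $I$ satisfies $\theta(I)\coloneqq\sum_{t\in I}\theta_t\leq1$. For $x\colon\mathbb T\to\R$, define
\[ \|x\|_0=\sup_I\sum_{t\in I}|x(t)|,\qquad\|x\|=\sup_I\frac1{1+\theta(I)}\sum_{t\in I}|x(t)|, \]
where $I$ runs over all paths. Then $\|x\|\leq\|x\|_0\leq2\|x\|$. Let $X$ be the linear span of the unit vectors $e_t$, $t\in\mathbb T$, and of the vectors
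\[ u_I=\sum_{t\in I}w_te_t,\qquad\text{where $I$ is an infinite path with }\sum_{t\in I}w_t<\infty. \]
These series converge in norm, so $(X,\|\cdot\|)$ is a separable normed space.

\begin{proof}[Proof of Theorem~\ref{mth: separable}\textup{(b)}]\setcounter{step}{0}
By Proposition~\ref{prop: separable}, it is enough to show that $X$ is polyhedral, has ($\Delta$), and has no locally finite tiling.

\begin{step}$X$ is polyhedral.\end{step}
Every finite-dimensional subspace lies in one of the form
\[ Z=\spann\big(\{e_t\colon t\in S\}\cup\{u_{I_1},\dots,u_{I_p}\}\big). \]
Here the paths $I_i$ are distinct, and $S\subseteq\mathbb T$ is finite, closed under non-empty initial segments, and contains $I_i\cap I_j$ for $i\neq j$. Each $x\in Z$ vanishes outside $H=S\cup I_1\cup\dots\cup I_p$. On $I_i\setminus S$ it satisfies $x(t)=c_iw_t$, where $c_i$ depends linearly on $x$. Put
\[ \varphi_x(I)=\sum_{t\in I}(|x(t)|-\theta_t). \]
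Thus $\|x\|\leq1$ if and only if $\varphi_x(I)\leq1$ for all paths $I$. Let $\mathcal I$ be the finite family consisting of $I_1,\dots,I_p$ and the paths contained in $S$. We claim that
\begin{equation}\label{eq: paths}
\varphi_x(I)<\max_{I'\in\mathcal I}\varphi_x(I')\qquad(x\in Z,\ I\notin\mathcal I).
\end{equation}

First let $I\subseteq H$ and $I\notin\mathcal I$. Then $I$ is a finite initial part of some $I_i$, and its last node is outside $S$. For $t\in I_i\setminus S$,
\[ |x(t)|-\theta_t=w_t(|c_i|-2^{-|t|}). \]
If this is negative at the last node of $I$, then it is negative on all of $I\setminus S$, and $\varphi_x(I)<\varphi_x(I\cap S)$. Otherwise it is positive on all of $I_i\setminus I$, and $\varphi_x(I)<\varphi_x(I_i)$. Next, if $I\not\subseteq H$, then $I\cap H$ is a path and $\varphi_x(I)<\varphi_x(I\cap H)$. Together these cases prove \eqref{eq: paths}.

Therefore $B_Z$ is defined by the finitely many inequalities $\varphi_x(I)\leq1$, $I\in\mathcal I$. Up to an additive constant, each $\varphi_x(I)$ is a finite sum of absolute values of linear functions of $x$. Hence $B_Z$ is a polytope.

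\begin{step}$X$ has \textup{($\Delta$)}.\end{step}
Let $\B\subseteq B_{X^*}$ consist of the functionals
\[ x\mapsto\frac1{1+\theta(I)}\sum_{t\in I}\e_tx(t), \]
where $I$ is a path and $\e_t=\pm1$. Given $x\in S_X$, choose $Z\ni x$ as above. Then $\max_{I\in\mathcal I}\varphi_x(I)=1$, so $\B$ meets $\D(x)$. A functional in $\B\cap\D(x)$ must satisfy $\varphi_x(I)=1$, and $\e_t$ must be the sign of $x(t)$ whenever $x(t)\neq0$. By \eqref{eq: paths}, $I\in\mathcal I$. If $I=I_i$, then $c_i\neq0$, since otherwise $\varphi_x(I\cap S)>1$. So $x$ has only finitely many zeros on $I$ in every case. It follows that $\B\cap\D(x)$ is finite, and Fact~\ref{fact: basic}(b) gives ($\Delta$).

\begin{step}$X$ has no locally finite tiling.\end{step}
We use a greedy argument of the kind that produces copies of $c_0$ in Banach spaces whose norm locally depends on finitely many coordinates; compare \cite{PWZ}. Suppose that $X$ has a locally finite tiling. By Theorem~\ref{thm: DDRS}, there is an equivalent norm $q\geq\|\cdot\|_0$ which, near each non-zero point, is the maximum of finitely many continuous linear functionals.

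Start with $t_0=\emptyset$ and $x_0=0$. Suppose that $t_n$ and $x_n$ are given, with $q(x_n)<1$. There are indices $j$ with $q(x_n+w(j)e_{t_n\cat j})<1$, since $w$ takes arbitrarily small values. Choose one for which $w(j)$ is largest, and set
\[ t_{n+1}=t_n\cat j,\qquad x_{n+1}=x_n+w_{t_{n+1}}e_{t_{n+1}}. \]
We have $\sum_{k=1}^nw_{t_k}=\|x_n\|_0<1$ for all $n$. Hence $x_n$ converges to the non-zero vector $u_I\in X$, where $I=\{t_n\colon n\geq1\}$.

Choose $r=2^{-k}$, $k\in\N$, so small that $q$ is a maximum of finitely many continuous linear functionals on $\{x\colon\|x-u_I\|_0\leq2r\}$. Fix $n$ with $\|x_n-u_I\|_0\leq r$. In the norm $\|\cdot\|_0$, the sequence $(e_{t_n\cat j})_{j=1}^\infty$ is isometrically the unit vector basis of $c_0$, so it is weakly null. Therefore
\[ q(x_n+re_{t_n\cat j})\to q(x_n)<1\qquad(j\to\infty). \]
As $w(j)=r$ for infinitely many $j$, our choice forces $w_{t_{n+1}}\geq r$. This holds for all large $n$, contradicting $\sum_nw_{t_n}\leq1$.
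\end{proof}

\begin{thebibliography}{99}

\bibitem{Corson} H.H.~Corson, \emph{Collections of convex sets which cover a Banach space}, Fund. Math. \textbf{49} (1961), 143--145.

\bibitem{DDRS} C.A.~De~Bernardi, H.~del~R\'{\i}o, T.~Russo, and J.~Somaglia, \emph{Polyhedral normed spaces: the structural theorem and locally finite tilings}, arXiv:2609.29279 (2026).

\bibitem{DFH} R.~Deville, V.P.~Fonf, and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{DG} R.~Deville and M.~Garc\'{\i}a-Bravo, \emph{Normal tilings of a Banach space and its ball}, arXiv:2001.04372 (2020).

\bibitem{DJ} R.~Deville and M.~Jim\'enez-Sevilla, \emph{Normal and starlike tilings in separable Banach spaces}, arXiv:2008.10367 (2020).

\bibitem{Ekeland} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

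\bibitem{FZ} M.~Fabian and V.~Zizler, \emph{A note on bump functions that locally depend on finitely many coordinates}, Bull. Austral. Math. Soc. \textbf{56} (1997), 447--451.

\bibitem{Fonf81} V.P.~Fonf, \emph{Polyhedral Banach spaces}, Math. Notes \textbf{30} (1981), 809--813.

\bibitem{Fonf90} V.P.~Fonf, \emph{Three characterizations of polyhedral Banach spaces}, Ukrainian Math. J. \textbf{42} (1990).

\bibitem{Fonf00} V.P.~Fonf, \emph{On the boundary of a polyhedral Banach space}, Extracta Math. \textbf{15} (2000), 145--154.

\bibitem{FPZ} V.P.~Fonf, A.~Pezzotta, and C.~Zanco, \emph{Tiling infinite-dimensional normed spaces}, Bull. London Math. Soc. \textbf{29} (1997), 713--719.

\bibitem{Godefroy} G.~Godefroy, \emph{Boundaries of a convex set and interpolation sets}, Math. Ann. \textbf{277} (1987), 173--184.

\bibitem{Klee60} V.~Klee, \emph{Polyhedral sections of convex bodies}, Acta Math. \textbf{103} (1960), 243--267.

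\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{PWZ} J.~Pechanec, J.H.M.~Whitfield, and V.~Zizler, \emph{Norms locally dependent on finitely many coordinates}, An. Acad. Brasil. Ci\^enc. \textbf{53} (1981), 415--417.

\bibitem{Preiss} D.~Preiss, \emph{Tilings of Hilbert spaces}, Mathematika \textbf{56} (2010), 217--230.

\end{thebibliography}

\end{document}
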